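\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\ang}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\|#1\|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Minimax Analysis of Inpainting via Shearlet $\ell_1$ Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minimizing the $\ell_1$ norm of shearlet or curvelet coefficients is a standard way to fill in missing parts of an image. Its continuum theory treats one frequency band at a time, with a mask that shrinks from band to band. We analyze the minimization over all scales at once, for an unfiltered cartoon-like image and a single mask, and compare it with the best possible recovery method. First, if a strip of width $2h$ is missing, an explicitly weighted minimization recovers images with transversal $C^2$ edges with $L^2$ error $O(h^{3/2}\log(1/h))$. For slightly more regular images, whose edges have curvature of bounded variation, the unweighted minimization has error $O(h^{3/2})$. On both classes, no method can beat $h^{3/2}$. Second, about $n^{3/2}\log n$ randomly chosen pixels out of $n^2$ suffice for the unweighted minimization to reach $L^1$ error $O(1/n)$, while every method needs on the order of $n^{3/2}$. Finally, we prove a lower bound for wavelet $\ell_1$ minimization that applies to every mask. It gives an error of at least order $h$ across the strip, and it shows that wavelets need a fixed fraction of all pixels.
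\end{abstract}

\section{Introduction}

Scratches, lost pixels and missing seismic traces all lead to the problem of \emph{inpainting}: an image is known outside some set and has to be continued into it. Besides variational and differential methods \cite{BSCB00,CK06}, a successful approach is to choose the continuation whose frame coefficients have the smallest $\ell_1$ norm \cite{ESQD05,HH08}. Curvelets and shearlets are natural frames for this purpose, because they approximate images with edges at an almost optimal rate \cite{CD04,GL07,KL11}. One would like to know whether they also \emph{inpaint} such images optimally, and whether wavelets provably do not.

King, Kutyniok and Zhuang \cite{KKZ14} began the continuum analysis of this question. They filter a line singularity to frequencies of size $4^j$, remove a strip of width $2h_j$ from the filtered image, and solve a separate problem for each $j$. They obtain asymptotic recovery for $h_j=o(2^{-j})$ with shearlets and for $h_j=o(4^{-j})$ with wavelets. This framework has been extended to other scalings \cite{GK14}, to curved singularities \cite{GLR20}, and to mixtures of cartoon and texture \cite{DLK20}. Since it filters before it masks, its input cannot be computed from a damaged image, and it yields no error rate for the image itself. A negative result for wavelet $\ell_1$ minimization is left open in both \cite{KKZ14} and \cite{GK14}.

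Randomly missing pixels have been studied in discrete models \cite{CSY11,CCW22,CCY22}. If a fraction $\varrho$ of an $n\times n$ image of bounded variation is observed, the bound of \cite{CCW22} for the mean square error is of order $(\varrho n)^{-1/2}(\log n)^{3/2}$. These estimates make no use of the regularity of edges. For Fourier samples, an almost optimal scheme based on special shearlets is known \cite{KL18}, but for the standard $\ell_1$ problem an advantage over wavelets remains in doubt \cite{AFG26}.

In this paper we determine the optimal inpainting rates for a strip and for random pixels up to at most one logarithm. We show that shearlets attain them and that wavelets do not.

\subsection{A Continuum Model}

Our images are supported in $\Omega=[-1,1]^2$ and have the form
\begin{equation}\label{eq:image}
f=g_0+\sum_{i=1}^K g_i\one_{B_i}.
\end{equation}
In the class $\cE_2$, the $g_i$ are $C^2$ and the edges $\partial B_i$ have bounded curvature. It contains the cartoon-like images of \cite{CD04}. In the subclass $\cE_3$, the $g_i$ are $C^3$ and the curvature has bounded variation, as it has for $C^1$ spline curves. Different edges may cross or be arbitrarily close. Precise definitions are in Section~\ref{sec:model}.

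We observe $f$ outside a measurable set $M$, the \emph{mask}. It will be either a subset of the strip $\{|x_1|\le h\}$ or a random union of pixels of side $1/n$. No filter is applied to $f$.

\subsection{Sparsifying Systems}

We write $\ang{x}=(1+|x|^2)^{1/2}$. The notation $a\lesssim b$ means $a\le Cb$, where $C$ may depend on the frame, on the bound $A$ that defines the image class, and on fixed exponents. The exponent $N$ can be taken arbitrarily large. The coefficient of a function $u$ with respect to a frame element $\sigma_\eta$ is $u_\eta=\ip{u}{\sigma_\eta}$.

\subsubsection{Wavelets}

A \emph{wavelet frame} will be a Parseval frame $\Psi$ for $L^2(\R^2)$ of the form
\[
\psi_\lambda(x)=2^j\psi^\iota(2^jx-k),\qquad \lambda=(\iota,j,k),\quad j\in\Z,\ k\in\Z^2,
\]
with finitely many generators satisfying $\hat\psi^\iota\in C_c^\infty(\R^2\setminus\{0\})$. Smooth Meyer systems, redundant or not, are examples. The center of $\psi_\lambda$ is $x_\lambda=2^{-j}k$.

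\subsubsection{Shearlets}

We only use the following properties of shearlets.

\begin{definition}
Let $\Phi=(\sigma_\eta)$ be a Parseval frame for $L^2(\R^2)$. Suppose that every index $\eta$ has a center $x_\eta\in\R^2$, and that the indices are partitioned into \emph{tiles} $T$, each with a scale $j\in\{0,1,\dots\}$ and a unit vector $\nu_T$. Put $D_Tx=(4^j\,\nu_T\cdot x,\ 2^j\,\nu_T^\perp\cdot x)$. We call $\Phi$ a \emph{parabolic frame} if the following hold for some $C_0$.
\begin{itemize}
\item[(P1)] An arc of length $2^{-j}$ of the unit circle contains $\nu_T$ for at most $C_0$ tiles of scale $j$.
\item[(P2)] For each $T$, a unit square contains $D_Tx_\eta$ for at most $C_0$ indices $\eta\in T$.
\item[(P3)] For $\eta\in T$ we have $\sigma_\eta(x)=8^{j/2}P_\eta(D_T(x-x_\eta))$. Here $\hat P_\eta$ is supported in $\{|\zeta|\le C_0\}$ and, if $j\ge1$, vanishes for $|\zeta_1|\le1/C_0$. Its derivatives of each order $\ge0$ are bounded uniformly in $\eta$.
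\end{itemize}
\end{definition}

The smooth shearlet frame of Guo and Labate \cite{GL13}, which is used in \cite{KKZ14}, is parabolic. Indeed, its windows are $W(4^{-j}\xi)V(2^j\xi_2/\xi_1-\ell)$. Take $\nu_T$ parallel to $(1,s)$ with $s=2^{-j}\ell$, and substitute $\xi=4^j\zeta_1\nu_T+2^j\zeta_2\nu_T^\perp$. The argument of $V$ becomes $(1+s^2)\zeta_2/(\zeta_1-2^{-j}s\zeta_2)$, which gives (P3). The other cone and both halves of the smooth seam elements are treated in the same way, and (P1) and (P2) describe the shears and the translation lattices. The curvelets of \cite{CD04} also form a parabolic frame after regrouping their scales.

For $\eta\in T$ of scale $j$ we will often use
\begin{equation}\label{eq:env}
|\sigma_\eta(x)|\lesssim 8^{j/2}\ang{D_T(x-x_\eta)}^{-N},\qquad
\sum_{\eta\in T}\ang{D_T(x-x_\eta)}^{-3}\lesssim1,\qquad
2^j|x|\le|D_Tx|\le4^j|x|.
\end{equation}
Moreover, for every unit vector $\bt$ and every $L>0$, (P1) gives
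\begin{equation}\label{eq:dir}
\#\{T\text{ of scale }j:\ 1+2^j|\nu_T\cdot\bt|\le L\}\lesssim L.
\end{equation}

\subsection{Recovery Algorithm}

Given weights $0<w_\eta\le1$, we set $\norm{u}_w=\sum_\eta w_\eta|u_\eta|$ and solve
\[
(\text{\sc Inp})\qquad u^\star\in\operatorname*{argmin}_{u\in L^2(\R^2)}\norm{u}_w\quad\text{subject to}\quad u=f\text{ on }\R^2\setminus M.
\]
The \emph{unweighted} problem $w\equiv1$ is the one of \cite{KKZ14}, and it is the one we mostly study. For the strip we also use the \emph{adapted} weights \eqref{eq:weights}. They measure how much of $\sigma_\eta$ lies in the strip and do not depend on the image.

\subsection{Microlocal Analysis}

The following picture explains the rates. An edge of bounded curvature can move by $h^2$ inside a gap of length $h$ without being seen. This affects an area $h^3$ and causes an $L^2$ error $h^{3/2}$. A shearlet of length $h$ has width $h^2$, so the shearlets that are long enough to span the gap resolve the edge to exactly this precision. A wavelet of length $h$ has width $h$, which suggests an $L^2$ error $h$. Similarly, a shearlet of width $1/n$ covers $n^{1/2}$ pixels, whereas a wavelet of that width covers only a bounded number.

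\subsection{Asymptotic Analysis}

Suppose first that $M\subseteq\{|x_1|\le h\}$ and that the edges cross the strip transversally. Theorem~\ref{thm:strip} shows that
\[
\norm{u^\star-f}_2\lesssim
\begin{cases}
h^{3/2}\log(1/h)&\text{on $\cE_2$, with adapted weights,}\\
h^{3/2}&\text{on $\cE_3$, without weights.}
\end{cases}
\]
Suppose next that each pixel is observed independently with probability $\varrho\ge n^{-1/2}\log n$, so that the missing fraction may tend to one. Theorem~\ref{thm:pixels} shows that, without weights,
\[
\E\sup_{f\in\cE_2}\norm{u^\star-f}_1\lesssim 1/n.
\]
This is the error caused by moving an edge by one pixel. By Proposition~\ref{prop:minimax}, no method can improve on these results, except possibly by removing the logarithms.

\subsection{Wavelets versus Shearlets}

Theorem~\ref{thm:wavelets} shows that wavelet $\ell_1$ minimization makes an $L^2$ error of at least order $r$ whenever the mask contains a disc of radius $r$ centered on an edge. This supplies, for unfiltered images, the negative result asked for in \cite{KKZ14,GK14}. It applies to each individual image with a jump, and not only to a worst case. Up to constants, the comparison is as follows.
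\begin{center}
\begin{tabular}{l|ccc}
&any method&shearlet $\ell_1$&wavelet $\ell_1$\\\hline
$L^2$ error, strip, $\cE_2$ (adapted weights)&$\ge h^{3/2}$&$\le h^{3/2}\log(1/h)$&$\ge h$\\
$L^2$ error, strip, $\cE_3$ (no weights)&$\ge h^{3/2}$&$\le h^{3/2}$&$\ge h$\\
random pixels for $L^1$ error $O(1/n)$, $\cE_2$&$\ge n^{3/2}$&$\le n^{3/2}\log n$&$\ge n^2$
\end{tabular}
\end{center}

\subsection{Our Approach}

We keep the notions of clustered sparsity and cluster coherence from \cite{DK13,KKZ14}. The new difficulty is that the mask couples different scales, so a single cluster has to serve all of them. We handle this by computing the coherence with a function $\chi$ that equals one on $M$ and is chosen freely elsewhere. For the strip we take $\chi$ with a spectral gap, and obtain an inequality in the spirit of the large sieve of Donoho and Logan \cite{DL92}. For random pixels we take the centered sampling function, as is customary in compressed sensing \cite{CRT06}. The wavelet lower bound compares a minimizer with a competitor from which many scales of the edge have been cut out, as in the proof of a Caccioppoli inequality.

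\subsection{Contents}

Section~\ref{sec:abstract} gives abstract upper and lower bounds for ({\sc Inp}). Section~\ref{sec:model} defines the images and masks and proves the bounds that hold for all methods. Sections~\ref{sec:strip} and~\ref{sec:pixels} treat the strip and random pixels, and Section~\ref{sec:wavelets} treats wavelets. Limitations are discussed in Section~\ref{sec:ext}. The appendix, Section~\ref{sec:app}, proves the coefficient estimate used throughout.

\section{Abstract Analysis of Data Recovery}\label{sec:abstract}

\subsection{Abstract Model}

In this section $(\sigma_\eta)$ is any Parseval frame for $L^2(\R^2)$. We regard $L^2(M)$ as the subspace of functions vanishing outside $M$. Assume that $\norm{\sigma_\eta}_{L^2(M)}\lesssim w_\eta$, which is automatic if $w\equiv1$. Every $z\in L^2(M)$ equals $\sum_\eta z_\eta\one_M\sigma_\eta$, so
\begin{equation}\label{eq:l2}
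\norm{z}_2\lesssim\norm{z}_w,\qquad z\in L^2(M).
\end{equation}
If $\norm{f}_w<\infty$, minimizing sequences for ({\sc Inp}) are therefore bounded in $L^2$. As $\norm{\cdot}_w$ is weakly lower semicontinuous, a solution exists. Our estimates hold for every solution.

\subsection{An Upper Bound for $\ell_1$ Minimization}

\begin{definition}
Let $\chi$ be a bounded function with $\chi=1$ on $M$, and let $\Lambda$ be a set of indices. The \emph{cluster coherence} of $\Lambda$ with respect to $\chi$ is
\[
\mu_c(\Lambda,\chi)=\sup_{\eta'}\frac1{w_{\eta'}}\sum_{\eta\in\Lambda}w_\eta|\ip{\chi\sigma_{\eta'}}{\sigma_\eta}|.
\]
\end{definition}

For $\chi=\one_M$ and $w\equiv1$, this is the quantity used in \cite{KKZ14}. The next lemma refines their error estimate. The minimum in it will allow us to discard the parts of the image that are far from the mask.

\begin{lemma}\label{lem:upper}
Let $\norm{f}_w<\infty$, let $u^\star$ solve {\rm({\sc Inp})}, and put $z=u^\star-f$. If $\mu_c(\Lambda,\chi)\le1/4$, then
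\[
\norm{z}_w\le4\sum_{\eta\notin\Lambda}w_\eta\min\{|f_\eta|,|z_\eta|\}.
\]
\end{lemma}

\begin{proof}
Since $\norm{f+z}_w\le\norm{f}_w$, we have $\norm{z}_w\le2\norm{f}_w<\infty$. Summing the inequalities $|f_\eta+z_\eta|-|f_\eta|\ge|z_\eta|-2\min\{|f_\eta|,|z_\eta|\}$ gives
\[
\norm{z}_w\le2\sum_\eta w_\eta\min\{|f_\eta|,|z_\eta|\}.
\]
From $z=\chi z$ we get $z_\eta=\sum_{\eta'}z_{\eta'}\ip{\chi\sigma_{\eta'}}{\sigma_\eta}$. Hence $\sum_{\eta\in\Lambda}w_\eta|z_\eta|\le\norm{z}_w/4$, and the terms in $\Lambda$ can be absorbed on the left.
\end{proof}

\subsection{A Lower Bound for $\ell_1$ Minimization}

The wavelet coefficients of an image with a jump need not be summable. We therefore use a notion of minimality that also makes sense when the objective is infinite.

\begin{definition}
A function $u\in L^2(\R^2)$ is \emph{minimal on $M$} if $\sum_\eta w_\eta(|u_\eta+g_\eta|-|u_\eta|)\ge0$ for all $g\in L^2(M)$ with $\norm{g}_w<\infty$.
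\end{definition}

The series converges absolutely. Every solution of ({\sc Inp}) with finite objective is minimal on $M$, whatever the data.

\begin{lemma}\label{lem:lower}
Let $u$ be minimal on $M$, and let $g\in L^2(M)$ with $\norm{g}_w<\infty$. For any numbers $F_\eta$ and any finitely supported sequence $\theta_\eta\in[0,1]$,
\[
\sum_\eta w_\eta\theta_\eta|F_\eta|\le\sum_\eta w_\eta|g_\eta+\theta_\eta F_\eta|+2\sum_\eta w_\eta\theta_\eta|u_\eta-F_\eta|.
\]
\end{lemma}

\begin{proof}
We omit the index. Writing $u-\theta F=(1-\theta)u+\theta(u-F)$, we find
\[
|u+g|-|u|\le|g+\theta F|+\theta(|u-F|-|u|)\le|g+\theta F|+\theta(2|u-F|-|F|).
\]
The weighted sum of the left-hand sides is nonnegative.
\end{proof}

Thus, if a feature with large $\ell_1$ norm can be removed inside the mask at small cost, no minimizer is close to that feature.

\section{Mathematical Model}\label{sec:model}

\subsection{Image Model}

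\begin{definition}
Fix $A\ge1$ and $m\in\{2,3\}$. An \emph{edge} is a curve $\Gamma$ given, in suitably rotated coordinates, by $\gamma(t)=(t,\varphi(t))$, $t\in\R$, where $\varphi'$ is bounded by $A$ and Lipschitz with constant $A$. If $m=3$, we also require $\varphi''$ to have total variation at most $A$. In these coordinates, $\Gamma$ bounds the region $B=\{x_2>\varphi(x_1)\}$.

The class $\cE_m$ consists of the functions \eqref{eq:image} with $K\le A$, with regions $B_i$ of this kind, and with real functions $g_i$ supported in $\Omega$ such that $\norm{g_i}_{C^m(\R^2)}\le A$. In the subclass $\cE_m^\times$ we require, for each $i\ge1$, that either no rotation is used for $B_i$ (a \emph{crossing} edge), or $g_i$ vanishes for $|x_1|\le1/A$.
\end{definition}

By a partition of unity, a cartoon $g_0+g_1\one_B$ with a closed $C^2$ boundary belongs to $\cE_2$ for some $A$. It belongs to $\cE_2^\times$ for some $A$ if $\partial B$ is nowhere tangent to the line $x_1=0$. Some such condition is necessary, since an edge running inside the strip cannot be located at all.

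Fix an edge, with unit tangent $\bt(t)$. For $\eta\in T$ of scale $j$, choose $t_\eta$ minimizing $|D_T(\gamma(t)-x_\eta)|$, and call the minimum $\delta_\eta$. Put
\[
\ell_T(t)=1+2^j|\nu_T\cdot\bt(t)|,\qquad \ell_\eta=\ell_T(t_\eta).
\]
Thus $\delta_\eta$ measures the distance of $\sigma_\eta$ from the edge, and $\ell_\eta$ measures the angle between them. Define
\[
s_\eta=8^{-j/2}4^{-mj}\ang{x_\eta}^{-5},\qquad
c_\eta=8^{-j/2}\ang{\delta_\eta}^{-15}\ell_\eta^{-3}(\ell_\eta^{-2}+v_\eta)\,\one_{\{|\gamma(t_\eta)|\le4\}}.
\]
Here $v_\eta=1$ if $m=2$, and $v_\eta=\int\ang{D_T(\gamma(t)-x_\eta)}^{-3}\,|d\varphi''|(t)$ if $m=3$. In the second case, $\sum_{\eta\in T}v_\eta\lesssim1$ by \eqref{eq:env}.

\begin{proposition}\label{prop:coef}
For the terms $g$ and $g\one_B$ of an image in $\cE_m$, we have $|\ip{g}{\sigma_\eta}|\lesssim s_\eta$ and $|\ip{g\one_B}{\sigma_\eta}|\lesssim s_\eta+c_\eta$.
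\end{proposition}

For $m=2$, the decay $\ell_\eta^{-3}$ is the one underlying \cite{CD04,GL07,KL11}. We prove the form needed here in Section~\ref{sec:app}. To sum these bounds, we cut the edge into arcs of length about $2^{-j}$. For $k\in\Z$, let $T^k=\{\eta\in T:k\le2^jt_\eta<k+1\}$ and $\ell_{T,k}=\ell_T(2^{-j}k)$. Since $\bt$ is Lipschitz,
\begin{equation}\label{eq:ell}
\ell_\eta\approx\ell_{T,k}\quad(\eta\in T^k),\qquad \ell_{T,0}\lesssim\ang{k}\,\ell_{T,k}.
\end{equation}

\begin{lemma}\label{lem:count}
For $R\ge1$ and $9/10\le p\le1$,
\[
\#\{\eta\in T^k:\delta_\eta\le R\}\lesssim R^2\ell_{T,k},\qquad
\sum_{\eta\in T^k}\ang{\delta_\eta}^6c_\eta^p\lesssim8^{-jp/2}\ell_{T,k}^{1-(m+1)p}.
\]
Moreover, $\sum_\eta|f_\eta|^p\lesssim1$ for $f\in\cE_2$.
\end{lemma}

\begin{proof}
The image under $D_T$ of the $k$th arc has length $\lesssim\ell_{T,k}$, so (P2) gives the first claim. It implies $\sum_{T^k}\ang{\delta_\eta}^{-3}\lesssim\ell_{T,k}$, which proves the second claim for $m=2$. For $m=3$ we use in addition that $\sum_{T^k}\ang{\delta_\eta}^{-3}v_\eta^p\lesssim\ell_{T,k}^{1-p}$ by H\"older's inequality. Finally, only $O(2^j)$ arcs contribute at scale $j$. By \eqref{eq:dir}, the sum of $c_\eta^p+s_\eta^p$ over this scale is $\lesssim2^j8^{-jp/2}+16^j2^{-11jp/2}$, which is summable in $j$.
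\end{proof}

\subsection{Masks}

In the \emph{strip model}, $M$ is any measurable subset of $\{|x_1|\le h\}$, where $0<h\le1/2$. For $\eta\in T$ of scale $j$, put
\[
\omega_T=4^{-j}+2^{-j}|\nu_{T,2}|,\qquad \tau_T=\min\{1,h/\omega_T\},\qquad d_\eta=\frac{|x_{\eta,1}|}{h+\omega_T}.
\]
Here $\omega_T$ is the horizontal extent of $\sigma_\eta$, and $\tau_T$ is the fraction of $\sigma_\eta$ that the strip can cover. The \emph{adapted weights} are
\begin{equation}\label{eq:weights}
w_\eta=\tau_T^{1/2}\ang{d_\eta}^{-6}.
\end{equation}
As a linear functional of $D_Tx$, the coordinate $x_1$ has norm comparable to $\omega_T$. Integrating first along its level lines gives, for $N\ge2$,
\begin{equation}\label{eq:stripint}
\int\ang{x_1/h}^{-N}\ang{D_T(x-x_\eta)}^{-N-1}dx
\lesssim\frac{8^{-j}}{\omega_T}\int\Big\langle\frac{x_1}h\Big\rangle^{-N}\Big\langle\frac{x_1-x_{\eta,1}}{\omega_T}\Big\rangle^{-N}dx_1
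\lesssim8^{-j}\tau_T\ang{d_\eta}^{-N}.
\end{equation}
In particular,
\begin{equation}\label{eq:lev}
\norm{\sigma_\eta}_{L^2(M)}\lesssim\tau_T^{1/2}\ang{d_\eta}^{-N},
\end{equation}
so \eqref{eq:l2} holds for the adapted weights.

In the \emph{pixel model}, $\Omega$ is divided into $4n^2$ squares $Q$ of side $1/n$, where $n\ge4$. Let $X_Q\in\{0,1\}$ be independent with $\E X_Q=\varrho$. The mask $M$ is the union of the squares with $X_Q=0$.

\subsection{Limits of Recovery}

A \emph{method} is any map that assigns a function $\tilde u$ to $M$ and the restriction of $f$ to $\R^2\setminus M$. The following bounds use the classical perturbation argument for boundary estimation; see \cite{KT93}.

\begin{proposition}\label{prop:minimax}
Every method satisfies the following.
\begin{itemize}
\item[(i)] If $M$ contains the disc $\{|x|<h\}$ with $h\le1/2$, then $\sup_{f\in\cE_3^\times}\norm{\tilde u-f}_2\gtrsim h^{3/2}$.
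\item[(ii)] In the pixel model with $8n^{-2}\le\varrho\le n^{-1/2}$, we have $\sup_{f\in\cE_2}\E\norm{\tilde u-f}_1\gtrsim(\varrho n^2)^{-2/3}$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix an admissible $g$ that is a positive constant on $[-3/4,3/4]^2$. Fix a nonzero $\vartheta\in C_c^\infty(-1/2,1/2)$ with $\vartheta\ge0$ and small $C^3$ norm. We use the images $g\one_{\{x_2>\varphi(x_1)\}}$.

For (i), take $\varphi=0$ and $\varphi(t)=h^2\vartheta(t/h)$. Both images lie in $\cE_3^\times$. They agree outside $M$, and their $L^2$ distance is comparable to $h^{3/2}$.

For (ii), let $r=(\varrho n^2)^{-1/3}\in[n^{-1/2},1/2]$. Take $\varphi(t)=\sum_{|k|\le1/(2r)}e_kr^2\vartheta(t/r-k)$ with independent uniform $e_k\in\{0,1\}$. The bits $e_k$ affect disjoint regions of area comparable to $r^3$. Each region meets $O(n^2r^3)=O(1/\varrho)$ pixels, so it is entirely missing with probability $\gtrsim1$. In that event $\tilde u$ does not depend on $e_k$, and its mean $L^1$ error on the region is $\gtrsim r^3$. Summing over $k$ gives a mean error $\gtrsim r^2$.
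\end{proof}

\section{Positive Results for a Missing Strip}\label{sec:strip}

In this section $\Phi$ is a parabolic frame and $f\in\cE_m^\times$. Let $\eps>0$ be a small constant and put $L_j=\eps^2/(h2^j)$. The cluster $\Lambda$ is the union of
\begin{itemize}
\item the \emph{coarse tiles}, for which $h4^j\le\eps$, and
\item the \emph{edge tiles}, for which $h4^j>\eps$ and $\ell_{T,0}\le L_j$ for some crossing edge.
\end{itemize}
It contains all directions up to frequency about $1/h$, and then narrows toward the edge normals until frequency about $1/h^2$. For a crossing edge, $|\varphi'(0)|\le A$ implies
\begin{equation}\label{eq:trans}
\max\{|\nu_{T,2}|,|\nu_T\cdot\bt(0)|\}\ge1/(8A).
\end{equation}
An edge tile has $|\nu_T\cdot\bt(0)|\le2^{-j}L_j<\eps$. We take $\eps<1/(8A)$, so that edge tiles have $|\nu_{T,2}|\ge1/(8A)$.

We first construct $\chi$.

\begin{lemma}\label{lem:chi}
There are $a_0>0$ and a Schwartz function $\chi_0$ on $\R$ such that $\chi_0=1$ on $[-1,1]$ and $\hat\chi_0=0$ on $[-a_0,a_0]$.
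\end{lemma}

\begin{proof}
Take $\theta\in C_c^\infty(\R)$ with $\theta=1$ on $[-1,1]$, and a Schwartz function $\kappa$ with $\hat\kappa=1$ on $[-1,1]$. Put $\kappa_0=a_0\kappa(a_0\,\cdot)$. For small $a_0$, the map $v\mapsto\kappa_0*(\theta v)$ has norm at most $1/2$ on $L^\infty$. So the equation $v=1+\kappa_0*(\theta v)$ has a bounded solution, which is smooth. Set $\chi_0=\theta v-\kappa_0*(\theta v)$.
\end{proof}

With this choice, $\Lambda$ has small coherence across all scales.

\begin{lemma}\label{lem:coh}
Let $\chi(x)=\chi_0(x_1/h)$. If $\eps$ is small and $h\le h_0(\eps)$, then $\mu_c(\Lambda,\chi)\le1/4$, both without weights and with the adapted weights.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\eps$. In both cases $\tau_T^\beta\ang{d_\eta}^{-6}\le w_\eta\le\tau_T^\beta$, with $\beta=0$ or $\beta=1/2$. Put $q_T=8^j\omega_T=2^j+4^j|\nu_{T,2}|$. By (P3), every $\xi$ in the support of $\hat\sigma_\eta$ satisfies
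\begin{equation}\label{eq:freq}
|\xi|\lesssim4^j,\qquad|\xi_2|\lesssim q_T\lesssim|\xi_2|+2^j,\qquad\text{and}\qquad|\xi|\gtrsim4^j\ \text{ if }j\ge1.
\end{equation}
Fix $\eta'$ in a tile $T'$ of scale $j'$. For a tile $T\subseteq\Lambda$ of scale $j$, let
\[
S_T=\frac1{w_{\eta'}}\sum_{\eta\in T}w_\eta|\ip{\chi\sigma_{\eta'}}{\sigma_\eta}|.
\]

We first show that $S_T\ne0$ implies $q_T\lesssim q_{T'}$. If one of the inner products is nonzero, the two Fourier supports contain points $\xi,\xi'$ with $\xi_2=\xi_2'$ and $|\xi_1-\xi_1'|\ge a_0/h$. If $T$ is coarse, then $|\xi|\lesssim\eps/h$. For small $\eps$ this forces $|\xi'|\ge a_0/(2h)$ and $j'\ge j$. Hence $q_T\lesssim|\xi_2'|+2^{j'}\lesssim q_{T'}$. If $T$ is an edge tile, then $q_T\approx4^j$, and $j$ is large because $h\le h_0(\eps)$. So \eqref{eq:freq} gives $q_T\lesssim|\xi_2|\lesssim q_{T'}$.

Next we estimate the size of $S_T$. By \eqref{eq:env} and \eqref{eq:stripint},
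\[
\sum_{\eta\in T}|\ip{\chi\sigma_{\eta'}}{\sigma_\eta}|\lesssim8^{j/2}\int|\chi\sigma_{\eta'}|\lesssim8^{(j-j')/2}\tau_{T'}\ang{d_{\eta'}}^{-6}.
\]
Since $\tau_T\le h8^j/q_T$, and likewise for $T'$, it follows that
\begin{equation}\label{eq:ST}
S_T\lesssim\tau_T^\beta\tau_{T'}^{1-\beta}8^{(j-j')/2}\le\frac{h8^j}{q_T}\Big(\frac{q_T}{q_{T'}}\Big)^{1-\beta}8^{(j'-j)(1/2-\beta)}.
\end{equation}
Let $C_1$ be a large constant. The last factor is bounded if $j'\le j+C_1$. If $j'>j+C_1$, the two Fourier supports are at distance $\gtrsim4^{j'}$. We may then remove from $\chi_0$, by a smooth cutoff, its frequencies below $ch4^{j'}$ without changing the inner products. If $h4^{j'}\ge1$, the Schwartz seminorms of the remaining function are $O((h4^{j'})^{-1})$. So for $j'>j+C_1$ the bound \eqref{eq:ST} gains a factor $\ang{h4^{j'}}^{-1}$, and $8^{(j'-j)/2}\ang{h4^{j'}}^{-1}\le(h4^j)^{-3/4}$. In all cases,
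\[
S_T\lesssim b_T\Big(\frac{q_T}{q_{T'}}\Big)^{1/2}\one_{\{q_T\lesssim q_{T'}\}},\qquad b_T=\frac{h8^j}{q_T}\big(1+(h4^j)^{-3/4}\big).
\]
Summing over the dyadic sizes of $q_T$, we obtain
\[
\mu_c(\Lambda,\chi)\lesssim\sup_{q>0}\ \sum_{T\subseteq\Lambda,\ q\le q_T<2q}b_T.
\]

Fix $q$. By \eqref{eq:dir}, at most $O(q2^{-j})$ tiles of scale $j$ have $q_T<2q$. So the coarse tiles contribute $\lesssim\sum_{h4^j\le\eps}(h4^j)^{1/4}\lesssim\eps^{1/4}$. Edge tiles occur only at the boundedly many scales with $4^j\approx q$. There are $O(L_j)$ of them at such a scale, each with $b_T\lesssim h2^j\eps^{-3/4}$. They contribute $\lesssim\eps^{5/4}$.
\end{proof}

We now fix such an $\eps$ and estimate the clustered sparsity near the strip.

\begin{lemma}\label{lem:tail}
The following estimates hold.
\begin{itemize}
\item[(i)] If $m=2$, then $\sum_{\eta\notin\Lambda}\tau_T^{1/2}\ang{d_\eta}^{-6}|f_\eta|\lesssim h^{3/2}\log(1/h)$.
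\item[(ii)] If $m=3$ and $p=9/10$, then $\sum_{\eta\notin\Lambda}\ang{d_\eta}^{-6}|f_\eta|^p\lesssim h^{3p/2}$.
\item[(iii)] If $m=2$ and $9/10\le p<1$, then $\sum_{\eta\notin\Lambda}\ang{d_\eta}^{-6}|f_\eta|^p\lesssim h^{11p/4-3/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) we put $p=1$. We may treat the terms of \eqref{eq:image} separately, and by Proposition~\ref{prop:coef} we may treat $s_\eta$ and $c_\eta$ separately. Only scales with $2^{-j}\lesssim h^{1/2}$ occur.

\emph{The smooth part.} By (P2), $\sum_{\eta\in T}\ang{d_\eta}^{-6}\ang{x_\eta}^{-4}\lesssim8^j(h+\omega_T)$. There are $O(2^j)$ tiles of scale $j$, and $\tau_T\approx h/(h+\omega_T)$. So $s_\eta$ contributes to (i) at most a constant times
\[
\sum_{2^{-j}\lesssim h^{1/2}}h^{1/2}(h+2^{-j})^{1/2}8^{-j/2}\lesssim h^{3/2}.
\]
It contributes to (ii) and (iii) at most a constant times
\[
\sum_{2^{-j}\lesssim h^{1/2}}16^j(h+2^{-j})2^{-(3/2+2m)jp}\lesssim h^{(m+3/4)p-3/2}.
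\]
These bounds are within those claimed.

\emph{Edges away from the strip.} Suppose that $g$ vanishes for $|x_1|\le1/A$. If $|x_{\eta,1}|\le1/(2A)$, then $|\ip{g\one_B}{\sigma_\eta}|\lesssim s_\eta$ by \eqref{eq:env}. Otherwise $\ang{d_\eta}^{-6}\lesssim(h+2^{-j})^6\lesssim h^3$, and these indices contribute $O(h^3)$ by Lemma~\ref{lem:count}.

\emph{Crossing edges.} Here $|t_\eta-x_{\eta,1}|\le2^{-j}\delta_\eta$. Hence $\ang{k/(1+h2^j)}\lesssim\ang{d_\eta}\ang{\delta_\eta}$ for $\eta\in T^k$, and Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:tile}
\sum_{\eta\in T}\ang{d_\eta}^{-6}c_\eta^p\lesssim8^{-jp/2}\sum_k\Big\langle\frac k{1+h2^j}\Big\rangle^{-6}\ell_{T,k}^{1-(m+1)p}.
\end{equation}
If $h2^j>1$, we sum over all tiles of scale $j$ using \eqref{eq:dir} and get $O(h2^j8^{-jp/2})$. The sum over these scales is $O(h^{3p/2})$.

Now let $h2^j\le1$. By \eqref{eq:ell}, the right-hand side of \eqref{eq:tile} is $\lesssim8^{-jp/2}\ell_{T,0}^{1-(m+1)p}$. Tiles outside $\Lambda$ have $\ell_{T,0}\gtrsim(h2^j)^{-1}$. By \eqref{eq:dir}, their total at scale $j$ is
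\begin{equation}\label{eq:scale}
\lesssim8^{-jp/2}(h2^j)^{(m+1)p-2}=h^{3p/2}(h2^j)^{(m-1/2)p-2}.
\end{equation}
In (ii) the last exponent is $1/4$, so the sum over $j$ is $O(h^{3p/2})$. In (iii) it is negative. Since $h2^j\gtrsim h^{1/2}$, the sum is then $\lesssim h^{9p/4-1}\le h^{11p/4-3/2}$.

In (i), the tiles with $|\nu_{T,2}|\ge1/(8A)$ have $\tau_T^{1/2}\lesssim(h2^j)^{1/2}$. By \eqref{eq:scale} they contribute $O(h^{3/2})$ per scale. The remaining tiles have $\ell_{T,0}\gtrsim2^j$ by \eqref{eq:trans}. Since $\tau_T\le h4^j/(1+2^j|\nu_{T,2}|)$, \eqref{eq:dir} gives $\sum_T\tau_T^{1/2}\lesssim h^{1/2}8^{j/2}$. So they contribute $\lesssim h^{1/2}4^{-j}\lesssim h^{3/2}$ per scale. There are $O(\log(1/h))$ scales with $h2^j\le1$.
\end{proof}

Combining Lemmas~\ref{lem:upper}, \ref{lem:coh} and~\ref{lem:tail} gives our first main result.

\begin{theorem}\label{thm:strip}
Let $\Phi$ be a parabolic frame, let $0<h\le1/2$, and let $M\subseteq\{|x_1|\le h\}$ be measurable. Every solution $u^\star$ of {\rm({\sc Inp})} satisfies the following, with constants independent of $f$, $M$ and $h$.
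\begin{itemize}
\item[(i)] With the adapted weights, $\norm{u^\star-f}_2\lesssim h^{3/2}\log(1/h)$ for $f\in\cE_2^\times$.
\item[(ii)] Without weights, $\norm{u^\star-f}_2\lesssim h^{3/2}$ for $f\in\cE_3^\times$.
\item[(iii)] Without weights, $\norm{u^\star-f}_2\lesssim h^{\alpha}$ for $f\in\cE_2^\times$ and each fixed $\alpha<5/4$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $z=u^\star-f$. We always have $\norm{z}_2\lesssim\norm{z}_w\le2\norm{f}_w\lesssim1$, so we may assume $h\le h_0(\eps)$. Part (i) follows directly from \eqref{eq:l2} and the three lemmas. Now let $w\equiv1$ and $9/10\le p<1$. By \eqref{eq:l2} and \eqref{eq:lev}, $|z_\eta|\lesssim\norm{z}_w\ang{d_\eta}^{-6/(1-p)}$. Lemma~\ref{lem:upper} therefore gives
\[
\norm{z}_w\le4\sum_{\eta\notin\Lambda}|f_\eta|^p|z_\eta|^{1-p}\lesssim\norm{z}_w^{1-p}\sum_{\eta\notin\Lambda}\ang{d_\eta}^{-6}|f_\eta|^p.
\]
By Lemma~\ref{lem:tail}, this proves (ii). For $m=2$ it gives $\norm{z}_2\lesssim h^{11/4-3/(2p)}$, and (iii) follows by taking $p$ close to $1$.
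\end{proof}

Since $\cE_3^\times\subseteq\cE_2^\times$, Proposition~\ref{prop:minimax} shows that (ii) is the exact minimax rate and that (i) is within a logarithm of it. This holds for the full strip as well as for a round hole of radius $h$ at the origin.

\section{Positive Results for Randomly Missing Pixels}\label{sec:pixels}

In this section $\Phi$ is a parabolic frame, $w\equiv1$, $m=2$, and $\varrho\ge n^{-1/2}\log n$. We use
\[
\chi=\sum_Q(1-X_Q/\varrho)\one_Q,
\]
which equals one on $M$ and has mean zero at every point. Suppose that complex numbers $a_Q$ satisfy
\begin{equation}\label{eq:aQ}
\max_Q|a_Q|\lesssim n^{-5/4},\qquad\sum_Q|a_Q|^2\lesssim n^{-2}.
\end{equation}
Then $S=\sum_Q(1-X_Q/\varrho)a_Q$ has variance $\lesssim n^{-3/2}/\log n$, and its terms are $\lesssim n^{-3/4}/\log n$. Bernstein's inequality gives
\begin{equation}\label{eq:bern}
\mathbb P(|S|>sn^{-3/4})\le4n^{-cs},\qquad s\ge1.
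\end{equation}
The same holds for $\sum_Q\epsilon_QX_Qa_Q/\varrho$ with independent random signs $\epsilon_Q$. Hence the largest of $n^{O(1)}$ such sums has modulus $O(n^{-3/4})$, both in expectation and with probability at least $1-1/n$.

Let $U_\eta(x)=8^{j/2}\ang{D_T(x-x_\eta)}^{-4}$. Then
\begin{equation}\label{eq:U}
\norm{U_\eta}_2\lesssim1,\qquad\int_QU_\eta\lesssim8^{j/2}n^{-1}\min\{n^{-1},4^{-j}\}\le n^{-5/4}.
\end{equation}
Thus $a_Q=\int_QG$ satisfies \eqref{eq:aQ} whenever $|G|\lesssim U_\eta$. We call $\eta$ \emph{relevant} if $8^{j/2}\le n^2$ and $|x_\eta|\le n^2$. There are $n^{O(1)}$ relevant indices, and all others satisfy
\begin{equation}\label{eq:irrel}
\varrho^{-1}\int_\Omega U_\eta\lesssim n^{1/2}8^{-j/2}\ang{x_\eta}^{-1}\le n^{-3/2}.
\end{equation}

\begin{lemma}\label{lem:gram}
With probability at least $1-1/n$, all indices $\eta,\eta'$, of scales $j,j'$, satisfy
\[
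|\ip{\chi\sigma_{\eta'}}{\sigma_\eta}|\lesssim n^{-3/4}\,8^{i/2}\ang{2^i(x_\eta-x_{\eta'})}^{-3},\qquad i=\min\{j,j'\}.
\]
\end{lemma}

\begin{proof}
We may assume $j\le j'$. Put $Z=8^{j/2}\ang{2^j(x_\eta-x_{\eta'})}^{-3}$. By \eqref{eq:env}, we have $|\sigma_\eta\sigma_{\eta'}|\lesssim Z\ang{x_\eta}^{-1}U_{\eta'}$ on $\Omega$. If $\eta'$ is not relevant or $|x_\eta|>n^2$, the claim therefore holds for every mask, by \eqref{eq:irrel} and $|\chi|\le1/\varrho$. In the remaining pairs both indices are relevant, and we apply \eqref{eq:bern} to $a_Q=Z^{-1}\int_Q\sigma_{\eta'}\overline{\sigma_\eta}$.
\end{proof}

This event does not depend on the image, and it controls the coefficients of the error.

\begin{lemma}\label{lem:pixtail}
On the event of Lemma~\ref{lem:gram}, $\norm{u^\star-f}_w\lesssim n^{-1/4}$ for all $f\in\cE_2$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Let $\eps>0$ be small, choose $J$ with $2^J\approx\eps n^{1/2}$, and now put $L_j=2^{2(J-j)/3}$. Let $\Lambda$ consist of all indices with $2^j\le n^{1/6}$ and, for each edge and each $j\le J$, of the set
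\[
\Lambda_j=\{\eta\text{ of scale }j:\ \ell_\eta\ang{\delta_\eta}^3\le L_j\}.
\]

We first bound $\mu_c(\Lambda,\chi)$. Fix $\eta'$. By (P1) and (P2), the sum of $\ang{2^i(x_\eta-x_{\eta'})}^{-3}$ over all $\eta$ of scale $j$ is $\lesssim16^j4^{-i}$. So the scales with $2^j\le n^{1/6}$ contribute $\lesssim n^{-3/4}n^{2/3}=n^{-1/12}$.

For $\Lambda_j$, Lemma~\ref{lem:count} and \eqref{eq:dir} give, for each $k$ and with $R$ running over $1,2,4,\dots$,
\[
\sum_T\sum_{\eta\in\Lambda_j\cap T^k}\ang{\delta_\eta}^3\lesssim\sum_RR^3\cdot R^2(L_j/R^3)^2\lesssim L_j^2.
\]
For $\eta\in T^k$ we have $|x_\eta-\gamma(2^{-j}k)|\lesssim2^{-j}\ang{\delta_\eta}$. Hence
\[
\sum_{\eta\in\Lambda_j}\ang{2^i(x_\eta-x_{\eta'})}^{-3}\lesssim L_j^2\sum_k\ang{2^i(\gamma(2^{-j}k)-x_{\eta'})}^{-3}\lesssim L_j^22^{j-i}.
\]
As $8^{i/2}2^{j-i}\le8^{j/2}$, we conclude that
\[
\mu_c(\Lambda,\chi)\lesssim n^{-1/12}+n^{-3/4}8^{J/2}\sum_{j\le J}2^{-(J-j)/6}\lesssim n^{-1/12}+\eps^{3/2}.
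\]
We fix $\eps$ so that $\mu_c(\Lambda,\chi)\le1/4$ for large $n$.

It remains to sum $|f_\eta|$ outside $\Lambda$. The numbers $s_\eta$ contribute $\lesssim\sum_{2^j>n^{1/6}}8^{-j/2}\lesssim n^{-1/4}$. By Lemma~\ref{lem:count}, the $c_\eta$ of scale $j$ sum to $O(2^{-j/2})$. If $j\le J$ and $\eta\notin\Lambda_j$, we may insert the factor $(\ell_\eta\ang{\delta_\eta}^3/L_j)^{9/10}\ge1$. Since $\sum_T\ell_{T,k}^{-11/10}\lesssim1$, this improves the bound to $O(2^{-j/2}L_j^{-9/10})$. Altogether, the $c_\eta$ contribute
\[
\lesssim\sum_{j\le J}2^{-j/2}2^{-3(J-j)/5}+\sum_{j>J}2^{-j/2}\lesssim2^{-J/2}\lesssim n^{-1/4}.
\]
Now apply Lemma~\ref{lem:upper}.
\end{proof}

To pass from coefficients to the $L^1$ norm, we use a Poincar\'e inequality for functions that vanish on the observed pixels.

\begin{lemma}\label{lem:poincare}
Let $Y$ be the smallest number such that $\norm{z}_1\le Y\norm{z}_w$ for all $z\in L^2(M)$ with $\norm{z}_w<\infty$. Then $\E Y\lesssim n^{-3/4}$.
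\end{lemma}

\begin{proof}
Let $\norm{z}_w\le1$. Write $z=z'+z''$ with $z'=\sum_{4^j\le n}z_\eta\sigma_\eta$. The real and imaginary parts of $z'$ belong to
\[
\mathcal V=\Big\{\operatorname{Re}\sum_{4^j\le n}\alpha_\eta\sigma_\eta:\ \sum_\eta|\alpha_\eta|\le1\Big\}.
\]
The function $\one_\Omega-\chi$ is nonnegative and supported on the observed pixels, where $z'=-z''$. So, for $v=\operatorname{Re}z'$ and for $v=\operatorname{Im}z'$,
\[
\int_\Omega|v|\le\int\chi|v|+\int(\one_\Omega-\chi)|z''|.
\]
Since $\norm{\sigma_\eta}_1\lesssim n^{-3/4}$ for $4^j>n$, it follows that
\[
Y\lesssim n^{-3/4}+Y_1+Y_2,\qquad Y_1=\sup_{4^j>n}\Big|\int\chi|\sigma_\eta|\Big|,\qquad Y_2=\sup_{v\in\mathcal V}\Big|\int\chi|v|\Big|.
\]
By \eqref{eq:bern}--\eqref{eq:irrel}, $\E Y_1\lesssim n^{-3/4}$.

Let $x_Q$ be the lower left corner of $Q$. Then $\int\chi|v|$ is the average over $y\in[0,1/n]^2$ of $\sum_Q(1-X_Q/\varrho)|v_Q|$, where $v_Q=n^{-2}v(x_Q+y)$. For fixed $y$, symmetrization and the contraction principle \cite[Lemma~6.3 and Theorem~4.12]{LT91} give
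\[
\E\sup_{v\in\mathcal V}\Big|\sum_Q(1-X_Q/\varrho)|v_Q|\Big|\le4\,\E\sup_{v\in\mathcal V}\Big|\sum_Q\epsilon_QX_Qv_Q/\varrho\Big|.
\]
By linearity, the last supremum is at most the supremum of $|\sum_Q\epsilon_QX_Qa_Q/\varrho|$ over the choices $a_Q=n^{-2}\sigma_\eta(x_Q+y)$ with $4^j\le n$. At these scales $U_\eta$ varies by a bounded factor on each pixel, so $|a_Q|\lesssim\int_QU_\eta$. Using \eqref{eq:bern} for relevant indices and \eqref{eq:irrel} for the others, we obtain $\E Y_2\lesssim n^{-3/4}$.
\end{proof}

\begin{theorem}\label{thm:pixels}
Let $\Phi$ be a parabolic frame, and let each pixel be observed independently with probability $\varrho\ge n^{-1/2}\log n$. Then
\[
\E\sup\norm{u^\star-f}_1\lesssim\frac1n,
\]
where the supremum is over all $f\in\cE_2$ and all solutions $u^\star$ of the unweighted problem {\rm({\sc Inp})}.
\end{theorem}

\begin{proof}
On the event of Lemma~\ref{lem:gram}, the supremum is $\lesssim Yn^{-1/4}$ by Lemma~\ref{lem:pixtail}. On the complement, which has probability at most $1/n$, we use $\norm{u^\star-f}_1\le2\norm{u^\star-f}_2\lesssim\norm{f}_w\lesssim1$. Lemma~\ref{lem:poincare} completes the proof.
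\end{proof}

So one random set of $O(n^{3/2}\log n)$ pixels serves all cartoon-like images at once. After truncating the values of $u^\star$ at a fixed bound for the class, the squared $L^2$ error is $O(1/n)$ as well. By Proposition~\ref{prop:minimax}, no method reaches $L^1$ error $O(1/n)$ when $\varrho=o(n^{-1/2})$.

\section{A Comparison of Shearlets and Wavelets}\label{sec:wavelets}

In this section $\Psi$ is a wavelet frame and $w\equiv1$. Each scale of an edge carries about the same wavelet $\ell_1$ norm. We show that arbitrarily many of these scales can be removed from a disc at bounded total cost.

Let $H$ be a half-plane, let $y\in\partial H$, and put $F_\lambda=\ip{\one_H}{\psi_\lambda}$. Let $\theta$ be the translate by $y$ of a fixed smooth function, such that $0\le\theta\le1$, $\theta=1$ for $|x-y|\le1/2$, and $\theta$ is supported in $\{|x-y|<1\}$. Given $J\ge1$, put $\theta_\lambda=\theta(x_\lambda)$ if $0\le j\le J$, and $\theta_\lambda=0$ otherwise.

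\begin{lemma}\label{lem:cut}
There is a smooth function $g$ supported in $\{|x-y|<1\}$ such that
\[
\sum_\lambda|g_\lambda+\theta_\lambda F_\lambda|\le C,\qquad\text{while}\qquad\sum_\lambda\theta_\lambda|F_\lambda|\ge cJ-C.
\]
The constants $c,C>0$ depend only on $\Psi$.
\end{lemma}

\begin{proof}
Take a Schwartz function $\kappa$ with $\hat\kappa=1$ on a ball around the origin that contains the supports of all $\hat\psi^\iota$. Put $G=\one_H*4^J\kappa(2^J\cdot)$ and $g=-\theta G$. Then $G_\lambda=F_\lambda$ for $j\le J$. With $d(x)=\operatorname{dist}(x,\partial H)$, we have
\[
|G-\one_H|\lesssim\ang{2^Jd}^{-N},\qquad|\partial^\alpha G|\lesssim2^{J|\alpha|}\ang{2^Jd}^{-N}\quad(\alpha\ne0).
\]
Hence $\norm{g}_1\lesssim1$ and $\norm{\Delta g}_1\lesssim2^J$. Each $\psi^\iota$ is the Laplacian of a Schwartz function, so the sum of $|g_\lambda|$ over scale $j$ is $\lesssim\min\{2^j\norm{g}_1,2^{-j}\norm{\Delta g}_1\}$. Thus the scales $j<0$ and $j>J$ contribute $O(1)$ to the first sum.

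For $0\le j\le J$ we write
\[
-g_\lambda-\theta_\lambda F_\lambda=\one_H(x_\lambda)\ip{\theta}{\psi_\lambda}+\big\langle(\theta-\theta(x_\lambda))(G-\one_H(x_\lambda)),\psi_\lambda\big\rangle.
\]
The moduli of the first terms sum to $O(2^{-j}\norm{\Delta\theta}_1)$ over scale $j$. With $R=\ang{2^j(x-x_\lambda)}$, we have
\[
|\theta(x)-\theta(x_\lambda)|\lesssim2^{-j}R^4\ang{x_\lambda-y}^{-3},\qquad|G(x)-\one_H(x_\lambda)|\lesssim R^3\ang{2^jd(x_\lambda)}^{-3}.
\]
The first inequality holds because its left-hand side vanishes unless $x$ or $x_\lambda$ lies in the disc. For the second, distinguish whether or not $|x-x_\lambda|<d(x_\lambda)/2$. So the second term is $\lesssim4^{-j}\ang{x_\lambda-y}^{-3}\ang{2^jd(x_\lambda)}^{-3}$, which also sums to $O(2^{-j})$ over scale $j$. This proves the first claim.

For the second claim, take $\kappa'$ with $\hat\kappa'\in C_c^\infty(\R^2\setminus\{0\})$ and $\int_{H-y}\kappa'=1$. A rotated copy of one fixed function will do. For $y'\in\partial H$ and $i\ge0$, expand $4^i\kappa'(2^i(\cdot-y'))$ in $\Psi$. Only scales with $|j-i|\le C_1$ occur, and the series converges in $L^1$. Integrating it over $H$ gives
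\[
1\lesssim\sum_{|j-i|\le C_1}|F_\lambda|\,2^i\ang{2^i(x_\lambda-y')}^{-4}.
\]
Let $|y'-y|\le1/4$. Since $|F_\lambda|\lesssim2^{-j}$, the terms with $\theta(x_\lambda)\ne1$ contribute $O(4^{-i})$, and for large $i$ they can be dropped. Integrating over $y'$ along $\partial H$ then gives $\sum_{|j-i|\le C_1}\theta(x_\lambda)|F_\lambda|\gtrsim1$. We sum this over all large $i\le J-C_1$.
\end{proof}

\begin{lemma}\label{lem:blur}
Let $u$ be minimal on a set containing the disc $\{|x-y|<r\}$, and let $F=\alpha_0+\alpha_1\one_H$ with constants $\alpha_0,\alpha_1$ and $y\in\partial H$. Then
\[
\int|u-F|\,\ang{(x-y)/r}^{-4}dx\gtrsim|\alpha_1|\,r^2.
\]
\end{lemma}

\begin{proof}
We may decrease $r$ to the next power of two. By the dilation invariance of $\Psi$, we may then assume $r=1$. We have $\ip{F}{\psi_\lambda}=\alpha_1F_\lambda$. Applying Lemma~\ref{lem:lower} to $\alpha_1g$, with $g$ from Lemma~\ref{lem:cut}, gives
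\[
|\alpha_1|(cJ-2C)\le2\sum_\lambda\theta_\lambda|\ip{u-F}{\psi_\lambda}|\le C_J\int|u-F|\,\ang{x-y}^{-4}dx.
\]
It remains to fix $J$ with $cJ-2C\ge1$.
\end{proof}

A \emph{jump arc} of $f\in\cE_2$ is a compact arc of positive length in one edge $\partial B_i$ on which $g_i$ has no zero and which meets no other edge.

\begin{theorem}\label{thm:wavelets}
Let $\Psi$ be a wavelet frame, and let $f\in\cE_2$ have a jump arc. There are $c,r_0>0$ such that the following holds for every mask $M$ and every $u$ that is minimal on $M$. If $M$ contains $k$ disjoint discs of radius $r\le r_0$ centered on the arc, then
\[
\norm{u-f}_1\ge c\,kr^2\qquad\text{and}\qquad\norm{u-f}_2\ge c\,k^{1/2}r.
\]
In particular:
\begin{itemize}
\item[(i)] If $M=\{|x_1|\le h\}$ with $h\le r_0$, and the arc meets the line $x_1=0$, then $\norm{u-f}_2\ge ch$.
\item[(ii)] In the pixel model with $\varrho\le1/2$, we have $\E\norm{u-f}_1\ge c\min\{1,(\varrho n^2)^{-1/2}\}$.
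\end{itemize}
\end{theorem}

\begin{proof}
Constants may now depend on $f$ and on the arc. Let $y$ be the center of one of the discs, and put $W_y(x)=\ang{(x-y)/r}^{-4}$. Let $H$ be the tangent half-plane at $y$, and let $F=\alpha_0+\alpha_1\one_H$ take the two one-sided values of $f$ at $y$. Then $|\alpha_1|\gtrsim1$. We have $|f-F|\lesssim|x-y|$ except between the edge and its tangent. That region has width $O(s^2)$ at distance $s$ from $y$, and $f-F$ is bounded on it. Thus $\int|f-F|W_y\lesssim r^3$. For small $r$, Lemma~\ref{lem:blur} yields $\int|u-f|W_y\gtrsim r^2$, and the Cauchy--Schwarz inequality yields $\int|u-f|^2W_y\gtrsim r^2$. Since the discs are disjoint, $\sum_yW_y\lesssim1$. Summing over the discs proves both bounds, and hence (i).

For (ii), take $r=\min\{r_0,(\varrho n^2)^{-1/2}\}$ and place $\gtrsim1/r$ disjoint discs along the arc. They lie in $\Omega$ if $r_0$ is small. Each meets $O(1/\varrho)$ pixels, so it is contained in $M$ with probability $\gtrsim1$. Therefore $\E k\gtrsim1/r$.
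\end{proof}

Two comments show that the comparison with Theorems~\ref{thm:strip} and~\ref{thm:pixels} is on equal terms.

First, the proof also works for weights $0<w_\lambda\le1$ that are bounded below whenever $x_\lambda$ lies in one of the discs and $2^{-j}\le r$. This includes the wavelet analogue of \eqref{eq:weights}, in which $\omega_T$ is replaced by $2^{-j}$. So adapted weights do not help wavelets in (i).

Second, one may prefer data for which both objectives are finite. Replace $f$ by its mollification $f_\eps$ at an arbitrarily small scale $\eps$. Wavelet solutions of ({\sc Inp}) then exist, and they obey Theorem~\ref{thm:wavelets} with constants independent of $\eps$. The mollified shearlets satisfy (P3) uniformly for $\eps\le1$, so the coefficient estimates for $f$ also hold for $f_\eps$. Hence Theorems~\ref{thm:strip} and~\ref{thm:pixels} hold for $f_\eps$, again uniformly in $\eps$.

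\section{Extensions and Future Directions}\label{sec:ext}

We close with the limitations of these results and the questions they leave open.

\begin{itemize}
\item \emph{Weights and Logarithms}. We do not know whether the two logarithms are necessary. For the unweighted problem on $\cE_2^\times$, we have only located the exponent between $5/4$ and $3/2$. The loss comes from \eqref{eq:scale}: long shearlets also register the roughness of the edge outside the gap.
\item \emph{Other Image Classes}. Optimality refers to $\cE_2$ and $\cE_3$. It is not claimed for edges with a uniform $C^3$ bound, or for edges tangent to the strip.
\item \emph{Other Masks}. The class of parabolic frames is invariant under rigid motions, so the direction of the strip plays no role. Curved scratches would require a version of Lemma~\ref{lem:coh} without exact Fourier supports.
\item \emph{Other Regularizers}. Theorem~\ref{thm:wavelets} does not cover wavelet weights that decay at fine scales, or total variation.
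\item \emph{Noise and Discretization}. As in the continuum model of \cite{KKZ14}, the image is known exactly on the observed set. Noisy data and pixel averages are not treated here.
\end{itemize}

\section{Appendix: Decay of Shearlet Coefficients Related to a Curved Edge}\label{sec:app}

We prove Proposition~\ref{prop:coef}, using only (P3). Fix $\eta\in T$ of scale $j$, and drop the indices from $\sigma_\eta$, $D_T$, $\nu_T$, $\delta_\eta$ and $\ell_\eta$. We work in the coordinates in which the edge is a graph. Let $y=\gamma(t_\eta)$, let $\gamma_0(s)=y+s\gamma'(t_\eta)$ be the tangent line, and put $a=2^{-j}/\ell$. This is the length over which the edge passes through $\sigma$. Since $\ell\le2^{j+1}$,
\begin{equation}\label{eq:a}
4^{-j}\lesssim a\lesssim\ell^{-2},\qquad4^ja^2=\ell^{-2},\qquad8^{j/2}a^3=8^{-j/2}\ell^{-3}.
\end{equation}
We first locate the region between the edge and its tangent.

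\begin{lemma}\label{lem:geom}
Suppose that $\ell\ge8A\ang{\delta}$. If $x=\gamma_0(s)+(0,r)$ with $|r|\le As^2$, then
\[
\ang{D(x-x_\eta)}\gtrsim\ang{\delta}+\ang{s/a}^{1/2}.
\]
\end{lemma}

\begin{proof}
We have $|D(x-y)|\ge2^j|s|$. The first component of $D(x-y)$ also gives $|D(x-y)|\ge|s|/(2a)-A4^js^2$. If $2^j|s|\le\ell/(4A)$, it follows that $|D(x-y)|\ge|s|/(4a)$. Otherwise $|D(x-y)|^2\ge|s|/(4Aa)$. In both cases $\ang{D(x-y)}\gtrsim\ang{s/a}^{1/2}$.

If $|D(x-y)|\ge2\delta$, then $|D(x-x_\eta)|\ge|D(x-y)|/2\ge\delta$, and we are done. If not, then $2^j|s|<2\delta\le\ell/(4A)$, and hence $|s|\le8a\delta\le2^{-j}$. So $x$ is within distance $2A4^{-j}$ of the edge, and $|D(x-x_\eta)|\ge\delta-2A$ by the definition of $\delta$. Thus $\ang{D(x-x_\eta)}\gtrsim\ang\delta\gtrsim\ang{D(x-y)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coef}]
If $j=0$ or $|x_\eta|\ge3$, both coefficients are $O(s_\eta)$ by the decay of $\sigma$. So let $j\ge1$ and $|x_\eta|<3$, in which case $s_\eta\approx8^{-j/2}4^{-mj}$. Dividing $\hat P_\eta$ by powers of $2\pi i\zeta_1$, we obtain functions $\sigma^{(k)}$ that satisfy (P3), with $\sigma^{(0)}=\sigma$ and $\sigma^{(k-1)}=4^{-j}\partial_\nu\sigma^{(k)}$. Integrating by parts $m$ times gives $|\ip g\sigma|\lesssim s_\eta$.

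On the ellipse $\{|D(x-x_\eta)|<\delta\}$, the function $g\one_B$ coincides with $g$ or with $0$. Hence
\[
|\ip{g\one_B}\sigma|\lesssim s_\eta+8^{-j/2}\ang\delta^{-N}.
\]
This proves the claim if $|y|>4$, because then $\delta\ge2^j$. It also proves the claim if $\ell\le C_*\ang\delta$, for any fixed $C_*\ge8A$.

We may therefore assume $|y|\le4$ and $\ell>C_*\ang\delta$. At the points $x$ of Lemma~\ref{lem:geom},
\[
|\sigma^{(k)}(x)|+4^{-j}|\nabla\sigma(x)|\lesssim W(s):=8^{j/2}\ang\delta^{-18}\ang{s/a}^{-18},\qquad0\le k\le m.
\]
On the support of $\hat\sigma$ we have $|\xi\cdot\bt(t_\eta)|\ge2^j((\ell-1)/C_0-C_0)>0$ if $C_*$ is large. So all moments of the functions $s\mapsto\sigma^{(k)}(\gamma_0(s))$ vanish.

Let $H$ be the half-plane above the tangent line. We integrate $\int_Hg\overline\sigma$ by parts $m$ times in the direction $\nu$. The remaining area integral is $O(s_\eta)$. For $1\le k\le m$, the $k$th boundary term is a bounded multiple of
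\[
4^{-jk}\int\big(\partial_\nu^{k-1}g\cdot\overline{\sigma^{(k)}}\big)(\gamma_0(s))\,ds.
\]
We may subtract from $\partial_\nu^{k-1}g(\gamma_0(s))$ its Taylor polynomial of degree $m-k$. By \eqref{eq:a}, the boundary term is then
\[
\lesssim4^{-jk}\int|s|^{m-k+1}W(s)\,ds\lesssim4^{-j}8^{j/2}a^3\ang\delta^{-18}\lesssim8^{-j/2}\ell^{-5}\ang\delta^{-18}\le c_\eta.
\]

It remains to compare $H$ with $B$. Put $E(s)=\varphi(t_\eta+s)-\varphi(t_\eta)-s\varphi'(t_\eta)$, so that $|E(s)|\le As^2/2$. Then
\begin{align*}
\ip{g(\one_H-\one_B)}\sigma&=\int\!\!\int_0^{E(s)}(g\overline\sigma)(\gamma_0(s)+(0,r))\,dr\,ds\\
&=g(y)\int E(s)\overline{\sigma(\gamma_0(s))}\,ds+O\Big(\int s^2(|s|+4^js^2)W(s)\,ds\Big).
\end{align*}
By \eqref{eq:a}, the error term is again $\lesssim8^{-j/2}\ell^{-5}\ang\delta^{-18}$. The main term is $\lesssim\int s^2W(s)\,ds\lesssim8^{-j/2}\ell^{-3}\ang\delta^{-18}$. This settles the case $m=2$.

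If $m=3$, take $\varphi''$ right-continuous and put $\mu=|d\varphi''|$. In the main term we may replace $E(s)$ by $E(s)-\varphi''(t_\eta)s^2/2$, whose modulus is at most $s^2\mu([t_\eta-|s|,t_\eta+|s|])$. By Fubini's theorem, the main term is
\[
\lesssim8^{-j/2}\ell^{-3}\ang\delta^{-18}\int\ang{(t-t_\eta)/a}^{-15}d\mu(t).
\]
Finally, $|D(\gamma(t_\eta+s)-y)|\lesssim|s|/a+4^js^2$, so $\ang{D(\gamma(t)-x_\eta)}\lesssim\ang\delta\ang{(t-t_\eta)/a}^2$. The last display is therefore $\lesssim8^{-j/2}\ell^{-3}\ang\delta^{-15}v_\eta\le c_\eta$.
\end{proof}

\begin{thebibliography}{ESQD05}

\bibitem[AFG26]{AFG26} G.~S. Alberti, A.~Felisi, and I.~G\"uleken, \emph{On the sample complexity of Fourier compressed sensing: wavelets versus shearlets}, arXiv:2607.20020 (2026).

\bibitem[BSCB00]{BSCB00} M.~Bertalm\'{\i}o, G.~Sapiro, V.~Caselles, and C.~Ballester, \emph{Image inpainting}, Proc. SIGGRAPH (2000).

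\bibitem[CCW22]{CCW22} J.-F. Cai, J.~K. Choi, and K.~Wei, \emph{Approximation theory of total variation minimization for data completion}, arXiv:2207.07473 (2022).

\bibitem[CCY22]{CCY22} J.-F. Cai, J.~K. Choi, and J.~Yang, \emph{Approximation theory of wavelet frame based image restoration}, arXiv:2208.10416 (2022).

\bibitem[CD04]{CD04} E.~J. Cand\`es and D.~L. Donoho, \emph{New tight frames of curvelets and optimal representations of objects with piecewise $C^2$ singularities}, Comm. Pure Appl. Math. \textbf{57} (2004).

\bibitem[CK06]{CK06} T.~F. Chan and S.~H. Kang, \emph{Error analysis for image inpainting}, J. Math. Imaging Vision \textbf{26} (2006).

\bibitem[CRT06]{CRT06} E.~J. Cand\`es, J.~Romberg, and T.~Tao, \emph{Robust uncertainty principles: exact signal reconstruction from highly incomplete frequency information}, IEEE Trans. Inform. Theory \textbf{52} (2006).

\bibitem[CSY11]{CSY11} J.-F. Cai, Z.~Shen, and G.-B. Ye, \emph{Approximation of frame based missing data recovery}, Appl. Comput. Harmon. Anal. \textbf{31} (2011).

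\bibitem[DK13]{DK13} D.~L. Donoho and G.~Kutyniok, \emph{Microlocal analysis of the geometric separation problem}, Comm. Pure Appl. Math. \textbf{66} (2013).

\bibitem[DL92]{DL92} D.~L. Donoho and B.~F. Logan, \emph{Signal recovery and the large sieve}, SIAM J. Appl. Math. \textbf{52} (1992).

\bibitem[DLK20]{DLK20} V.~T. Do, R.~Levie, and G.~Kutyniok, \emph{Analysis of simultaneous inpainting and geometric separation based on sparse decomposition}, arXiv:2009.09398 (2020).

\bibitem[ESQD05]{ESQD05} M.~Elad, J.-L. Starck, P.~Querre, and D.~L. Donoho, \emph{Simultaneous cartoon and texture image inpainting using morphological component analysis (MCA)}, Appl. Comput. Harmon. Anal. \textbf{19} (2005).

\bibitem[GK14]{GK14} M.~Genzel and G.~Kutyniok, \emph{Asymptotic analysis of inpainting via universal shearlet systems}, SIAM J. Imaging Sci. \textbf{7} (2014).

\bibitem[GL07]{GL07} K.~Guo and D.~Labate, \emph{Optimally sparse multidimensional representation using shearlets}, SIAM J. Math. Anal. \textbf{39} (2007).

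\bibitem[GL13]{GL13} K.~Guo and D.~Labate, \emph{The construction of smooth Parseval frames of shearlets}, Math. Model. Nat. Phenom. \textbf{8} (2013).

\bibitem[GLR20]{GLR20} K.~Guo, D.~Labate, and J.~P. Rodriguez Ayllon, \emph{Image inpainting using sparse multiscale representations: image recovery performance guarantees}, Appl. Comput. Harmon. Anal. \textbf{49} (2020).

\bibitem[HH08]{HH08} F.~J. Herrmann and G.~Hennenfent, \emph{Non-parametric seismic data recovery with curvelet frames}, Geophys. J. Int. \textbf{173} (2008).

\bibitem[KKZ14]{KKZ14} E.~J. King, G.~Kutyniok, and X.~Zhuang, \emph{Analysis of inpainting via clustered sparsity and microlocal analysis}, J. Math. Imaging Vision \textbf{48} (2014), 205--234; arXiv:1206.2526.

\bibitem[KL11]{KL11} G.~Kutyniok and W.-Q Lim, \emph{Compactly supported shearlets are optimally sparse}, J. Approx. Theory \textbf{163} (2011).

\bibitem[KL18]{KL18} G.~Kutyniok and W.-Q Lim, \emph{Optimal compressive imaging of Fourier data}, SIAM J. Imaging Sci. \textbf{11} (2018).

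\bibitem[KT93]{KT93} A.~P. Korostelev and A.~B. Tsybakov, \emph{Minimax Theory of Image Reconstruction}, Lecture Notes in Statistics 82, Springer, 1993.

\bibitem[LT91]{LT91} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\end{thebibliography}

\end{document}
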